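\documentclass[pra,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\bf Sharp limits of single-atom gain, and unbounded gain without inversion on the forbidden transition of a shelved $\Lambda$ system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how strongly one driven atom can amplify a weak signal on a single transition, allowed or forbidden. If the transition carries no steady-state coherence, the amplitude gain is at most $5/4$, for any number of levels, driving fields and relaxation channels. With coherence the gain is unbounded. A $\Lambda$ system with a metastable fourth level and a bias field on its forbidden transition amplifies without inversion by a factor proportional to the ratio of its two Rabi frequencies. It thus exceeds the value $\sqrt2$ that has been quoted as the fundamental limit for one atom. Both regimes obey a single inequality, which is sharp at zero coherence and asymptotically sharp at high gain.
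\end{abstract}

\maketitle

Atomic coherence makes it possible to amplify light without population inversion \cite{Mollow,LWI}. Koganov and Shuker \cite{KS} proposed to extend this effect to the dipole-forbidden transition of a three-level atom driven by two lasers. They found a phase-sensitive coherence with very narrow resonances and read the gain from its imaginary part. Related gain occurs when all three transitions are allowed \cite{loop}. The natural measure of such gain is the factor by which one atom multiplies a perfectly mode-matched signal. For a pumped three-level atom its maximum is $9/8$ in an open waveguide \cite{Astafiev} and $5/4$ in front of a mirror \cite{Wiegand}. Interfering transitions of a multilevel atom have given $1.18$ in experiment \cite{Aziz} and $1.215$ in theory \cite{Lin}. The value $\sqrt2$ has been quoted as a fundamental limit, since a photon can stimulate at most one more \cite{Astafiev,Aziz}. The general theorems on amplifiers relate gain to noise \cite{Caves,GuLiu} and do not bound the gain itself.

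In this Letter we show that the coherence studied in Ref.~\cite{KS} decides what gain is possible. Without it, no scheme can exceed $5/4$. With it, there is no absolute limit: we construct a four-level atom whose gain on the forbidden transition is arbitrarily large. We also find the exact asymptotic relation between the largest gain and the metastable lifetime that it requires.

We start from the $\Lambda$ system of Ref.~\cite{KS}. A driving field $\Omega_Le^{i\varphi_L}$ acts on $\ket b\to\ket c$, and a weaker field $\Omega_Pe^{i\varphi_P}$ acts on $\ket a\to\ket c$. Level $a$ lies below $b$. In Ref.~\cite{KS} no field acts on $\ket a\to\ket b$, so $\rho_{ab}$ describes emission at the difference frequency. To define a gain we must apply a signal there. Let the transition radiate into the signal channel at a rate $\Gamma>0$, for example through a magnetic dipole or quadrupole moment. This rate may be arbitrarily small. With $\sigma=\ket a\bra b$, an incident amplitude $\beta$ adds $i\sqrt\Gamma(\beta^*\sigma-\beta\sigma^\dagger)$ to the Hamiltonian and leaves as \cite{GC}
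\begin{equation}
\beta_{\rm out}=\beta+\sqrt\Gamma\av\sigma .
\end{equation}
For resonant fields, in the rotating wave approximation and the basis $a,b,c$,
\begin{equation}\label{H}
H=\begin{pmatrix}
0&i\sqrt\Gamma\beta^*&\Omega_Pe^{-i\varphi_P}\\
-i\sqrt\Gamma\beta&0&\Omega_Le^{-i\varphi_L}\\
\Omega_Pe^{i\varphi_P}&\Omega_Le^{i\varphi_L}&0
\end{pmatrix}.
\end{equation}

The upper bound does not depend on this particular form. Consider any atom with finitely many levels whose master equation in a rotating frame is
\begin{equation}\label{ME}
\dot\rho=\cL\rho=-i[H,\rho]+\sum_\ell\Big(J_\ell\rho J_\ell^\dagger-\tfrac12\{J_\ell^\dagger J_\ell,\rho\}\Big).
\end{equation}
Here $J_0=\sqrt\Gamma\sigma$, while $H$ and the other jump operators are arbitrary. We assume that the atom relaxes to a unique steady state $\rho$, with populations $p_j=\rho_{jj}$.

A weak signal $\epsilon e^{-i\omega t}$ added to $\beta$ emerges as $r(\omega)\epsilon e^{-i\omega t}$, possibly together with an idler proportional to $\epsilon^*e^{i\omega t}$. We call $|r|$ the gain. In front of a mirror $r$ is the reflection coefficient, and in an open waveguide the transmission coefficient is $(1+r)/2$. The coefficient $\rho_1$ of $\epsilon e^{-i\omega t}$ in the density matrix solves $(\cL+i\omega)\rho_1=\sqrt\Gamma[\sigma^\dagger,\rho]$, and $r=1+\sqrt\Gamma\,\Tr\,\sigma\rho_1$.

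For each level $j\ne a,b$, let $\gamma_{ja}$ be its rate of direct decay to $a$, so that $\sqrt{\gamma_{ja}}\ket a\bra j$ is one of the $J_\ell$. Define
\begin{equation}\label{N}
N=\Gamma|\rho_{ab}|^2\sum_{j\ne a,b}\frac{p_j}{\gamma_{ja}},\qquad
\chi=|\rho_{ab}|\sqrt{\frac{1-p_a}{p_b}} .
\end{equation}
If $\rho_{ab}=0$, set $N=\chi=0$ whatever the rates. Otherwise $N=\infty$ if a populated level in the sum has $\gamma_{ja}=0$. The number $N$ counts the photons radiated coherently during the population-weighted lifetime of the other levels. Positivity of $\rho$ gives $|\rho_{ab}|\le\chi\le1/2$. Our first result is that \textit{every such atom obeys, at every frequency,}
\begin{equation}\label{bound}
|r(\omega)|\le1+\sqrt{\tfrac1{16}+N+12\chi\sqrt{1+N}}\;.
\end{equation}

To prove it we measure rates in units of $\Gamma$, as we do from here on unless $\Gamma$ is displayed. Let
\begin{equation}
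X=\int_0^\infty e^{i\omega t}e^{\cL^\dagger t}(\sigma-\av\sigma)\,dt .
\end{equation}
Then $(\cL^\dagger+i\omega)X=\av\sigma-\sigma$ and $\av X=0$, and the equation for $\rho_1$ gives the familiar commutator formula $r=1+\av{[\sigma^\dagger,X]}$ \cite{Mollow}. Put $Y=X-\bra aX\ket a$, so that $\bra aY\ket a=0$ and $X=Y-\av Y$. Then
\begin{equation}\label{rEA}
r=1+E-A,\quad E=\bra aY\rho\ket b,\quad A=\bra a\rho Y\ket b .
\end{equation}
We use Lindblad's dissipation identity \cite{Lindblad}, which follows by expanding both sides:
\begin{multline}\label{diss}
\cL^\dagger(XX^\dagger)-(\cL^\dagger X)X^\dagger-X\cL^\dagger X^\dagger\\
=\sum_\ell[J_\ell^\dagger,X][J_\ell^\dagger,X]^\dagger .
\end{multline}
Average it over the steady state, and do the same with $X$ and $X^\dagger$ interchanged. The terms containing $\omega$ cancel, and we obtain
\begin{align}
W&\equiv2\re\av{X\sigma^\dagger}=\sum_\ell\av{[J_\ell^\dagger,Y][J_\ell^\dagger,Y]^\dagger},\label{W}\\
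n&\equiv2\re\av{\sigma^\dagger X}=\sum_\ell\av{[Y,J_\ell]^\dagger[Y,J_\ell]} .\label{n}
\end{align}
Here $n$ is the incoherent emission spectrum in photons per mode, and $n=W+2\re(E-A)$.

Every term of these sums is nonnegative. For a jump $\ket a\bra j$ the cross terms contain $\bra aY\ket a$ and vanish. Write $\|\psi\|_\rho^2=\bra\psi\rho\ket\psi$. Keeping only the jumps into $a$, we find
\begin{equation}\label{lower}
W\ge S^2+Z^2,\qquad n\ge p_b\|Y\ket a\|^2,
\end{equation}
where
\begin{align}
S^2&=p_b\|Y^\dagger\ket a\|^2+\|Y\ket b\|_\rho^2,\nonumber\\
Z^2&=\sum_{j\ne a,b}\gamma_{ja}\|Y\ket j\|_\rho^2 .\nonumber
\end{align}
A vector $\psi$ orthogonal to $\ket a$ satisfies $\|\psi\|_\rho^2\le(1-p_a)\|\psi\|^2$. Both $Y\ket a$ and $Y^\dagger\ket a$ are such vectors. The Cauchy--Schwarz inequality therefore gives $|E|^2\le(1-p_a)p_b\|Y^\dagger\ket a\|^2$ and $|A|^2\le p_a\|Y\ket b\|_\rho^2$. The weights $1-p_a$ and $p_a$ add up to one, so
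\begin{equation}\label{x}
x\equiv|E|+|A|\le S .
\end{equation}

We next bound $W$ from above. Its definition reads
\begin{equation}\label{Wexact}
W=2\re A-2\re\Big(\rho_{ab}\sum_j\bra j\rho Y\ket j\Big).
\end{equation}
If $\rho_{ab}=0$, we already have $x^2\le2\re A$. Otherwise take $N<\infty$ and use $|\bra j\rho Y\ket j|\le\sqrt{p_j}\,\|Y\ket j\|_\rho$ together with Eq.~(\ref{lower}). After multiplication by $|\rho_{ab}|$, the term $j=a$ is at most $\chi\sqrt{p_an}$, the term $j=b$ is at most $\chi\sqrt{p_b}\,S$, and the other terms total at most $\sqrt NZ$. The first two add up to at most $\chi\sqrt{n+S^2}$. Moreover $n+S^2\le2W+2\sqrt W\le2(\sqrt W+\frac12)^2$. Hence
\begin{equation}\label{upper}
W\le2\re A+2\sqrt NZ+\sqrt2\,\chi(2\sqrt W+1).
\end{equation}
Let $q=\sqrt{1+N}$. The first two terms on the right are at most $2S+2\sqrt NZ\le2q\sqrt W$. Since $\chi\le1/2$, it follows that $W\le(2q+\sqrt2)\sqrt W+1/\sqrt2$, and so $\sqrt W\le2q+1.63$. The last term of Eq.~(\ref{upper}) is then at most $12\chi q$. Subtracting $Z^2$ and using $2\sqrt NZ-Z^2\le N$, we have in all cases
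\begin{equation}\label{key}
x^2\le2\re A+\mu,\qquad\mu=N+12\chi q .
\end{equation}

It remains to maximize $|1+E-A|$ under this constraint. If $x^2\le\mu$, then $|r|\le1+\sqrt\mu$. Otherwise put $m=(x^2-\mu)/2$ and $y=|A|$. Then $0<m\le\re A\le y\le x$, and
\begin{equation}
|r|\le|E|+|1-A|\le x-y+\sqrt{1-2m+y^2}.
\end{equation}
For $m>1/2$ the right side increases with $y$, and its value at $y=x$ is $\sqrt{1+\mu}$. For $m\le1/2$ it is nonincreasing, and its value at $y=m$ is $1+\mu+x-x^2$. As $x>\sqrt\mu$, this is at most $1+\sqrt\mu$ for $\mu\ge1/4$, and at most $5/4+\mu$ for $\mu\le1/4$. None of these bounds exceeds $1+\sqrt{1/16+\mu}$, which proves Eq.~(\ref{bound}).

Two particular cases deserve attention. The first is
\begin{equation}\label{54}
\rho_{ab}=0\quad\Longrightarrow\quad|r(\omega)|\le5/4 .
\end{equation}
It includes every scheme in which the jumps have the form $\ket i\bra j$ or are pure dephasing, and no chain of driving fields links $a$ to $b$. Indeed, changing the sign of $b$ and of all levels linked to it is then a symmetry of $\cL$ that reverses $\rho_{ab}$. The standard schemes for lasing without inversion are of this type. Equality holds for a two-level atom pumped incoherently at the rate $3\Gamma$, for which $X=\sigma/2$ at resonance and $p_b-p_a=1/2$. The values $9/8$ and $5/4$, found in Refs.~\cite{Astafiev,Wiegand} for one level scheme, are thus optimal in this whole class. In free space the gain cross section is $\re(r-1)/2$ times the absorption cross section of the undriven, lifetime-broadened line, for which $r=-1$. It therefore cannot exceed one eighth of the latter.

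The second case is the three-level atom of Ref.~\cite{KS}, with any intensities and detunings. For $\beta=0$, both laser phases can be absorbed into the basis states. This multiplies $\sigma$ by a phase factor that cancels in $r$, so $r$ does not depend on $\Delta\varphi=\varphi_P-\varphi_L$. A forbidden line has $\Gamma\le\gamma_{ca}$, which gives $N\le p_ap_bp_c\le1/27$. Equation (\ref{bound}) then yields $|r|<3.5$ for any $\beta$. We do not claim that this number is sharp, but it shows that high gain needs a further level.

We therefore add a metastable level $s$ on which no field acts. Level $c$ decays to $a$, $b$ and $s$ at rates $\gamma_{ca}>0$, $\gamma_{cb}\ge0$ and $\gamma_{cs}>0$, whose sum is $\gamma$. Level $s$ decays to $a$ at a rate $\kappa>0$. We also apply a constant bias to the forbidden transition,
\begin{equation}\label{bias}
\beta=e^{i\Delta\varphi}\big(\tfrac12\sqrt\Gamma\,\theta+\nu\big),\qquad\theta=\Omega_P/\Omega_L\ll1 ,
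\end{equation}
with a small complex offset $\nu$.

At $\nu=0$ the bias holds the atom, to leading order, in the dark state $\ket a-\theta e^{i\Delta\varphi}\ket b$ of the two lasers \cite{Arimondo}. The atom radiates on the forbidden line and is very rarely shelved in $s$. A signal beats with $\nu$ and changes this small shelving rate, thereby modulating the whole radiated field. Electron shelving \cite{shelving} is known to produce narrow fluorescence and absorption lines \cite{Plenio}, and switching many photons through a metastable level is the principle of the single-photon transistor \cite{Chang}. Here dark-state interference turns this switching into coherent linear gain on the transition that receives the signal.

To state the result, put $\Gamma_L=4\Omega_L^2/\gamma$ and
\begin{gather}
\tau=\frac{\Gamma_L}{(1+\gamma)(1+\Gamma_L)},\qquad
\nu_0^2=\frac{\gamma(1+\Gamma_L)}{4(1+\gamma)}\,\theta^4,\nonumber\\
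\eta=\frac{4\Gamma_L}{(1+\Gamma_L)^2}\,\frac{\gamma_{cs}}{\gamma(1-\gamma_{cb}\tau)} .
\end{gather}
Fix $\Omega_L$ and the decay rates of $c$. Let $\theta\to0$ with $|\nu|\ge\nu_0$ and $\nu/\theta\to0$. Choose $\kappa$ so that the probability $f=1-p_s$ of being unshelved has a fixed value in $(0,1)$. Our second result is that \textit{for bounded $\omega/\lambda$,}
\begin{equation}\label{gain}
r(\omega)=f(1-f)\frac{\theta\nu^*}{|\nu|^2+\nu_0^2}\,\frac{\lambda}{\lambda-i\omega}
\Big[1+O\Big(\frac{|\nu|}\theta\Big)\Big],
\end{equation}
\textit{where $\lambda=\kappa/f\simeq\eta(|\nu|^2+\nu_0^2)/(1-f)$.}

To derive Eq.~(\ref{gain}), absorb the laser phases into $\ket b$ and $\ket c$. Let $\cL_0$ be the generator of the three-level atom in which the decay $c\to s$ is redirected to $a$. Both $\cL$ and $\cL_0$ have unique steady states. Indeed, the support of a steady state is invariant under all jump operators and so contains $\ket a$. Two different steady states would yield two with orthogonal supports, namely the positive and negative parts of their difference. In finite dimension a unique steady state attracts all states \cite{SW}. The steady state $\pi$ of $\cL_0$ is therefore analytic in $\theta,\nu,\nu^*$ near zero, where it equals $\ket a\bra a$. Also, $(\cL_0+i\omega)^{-1}$ is uniformly bounded there on traceless operators.

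Let $\pi_e$ be the $b,c$ block of $\pi$, and define
\begin{gather}
v=\begin{pmatrix}\pi_{ba}\\ \pi_{ca}\end{pmatrix},\qquad
d=-\begin{pmatrix}\theta/2+\nu\\ i\theta\Omega_L\end{pmatrix},\nonumber\\
M=\begin{pmatrix}1/2&i\Omega_L\\ i\Omega_L&\gamma/2\end{pmatrix}.\nonumber
\end{gather}
The exact steady-state equations are
\begin{align}
Mv&=\pi_{aa}d-\pi_ed,\label{v}\\
M\pi_e+\pi_eM^\dagger&=dv^\dagger+vd^\dagger+\gamma_{cb}\pi_{cc}\ket b\bra b .
\end{align}
For $Q=\pi_e-vv^\dagger/\pi_{aa}$ they imply
\begin{equation}\label{Q}
MQ+QM^\dagger=\gamma_{cb}\pi_{cc}\ket b\bra b+\frac{\pi_edv^\dagger+vd^\dagger\pi_e}{\pi_{aa}} .
\end{equation}
Solving this $2\times2$ equation with the right side replaced by $\ket b\bra b$ gives $Q_{cc}=\tau$.

The change $\ket a\to-\ket a$ shows that $v$ is odd and $\pi_e$ is even in $(\theta,\nu)$. Up to cubic terms, Eq.~(\ref{v}) gives $v=M^{-1}d$, that is,
\begin{equation}\label{first}
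\pi_{ba}=-\theta-\frac{2\nu}{1+\Gamma_L},\qquad
\pi_{ca}=\frac{4i\Omega_L\nu}{\gamma(1+\Gamma_L)} .
\end{equation}
The last term of Eq.~(\ref{Q}) is of fourth order. To second order, therefore, $(1-\gamma_{cb}\tau)\pi_{cc}=|\pi_{ca}|^2$. At $\nu=0$ this vanishes, so $Q=O(\theta^4)$ and $\pi_e=\theta^2\ket b\bra b+O(\theta^4)$. The last term of Eq.~(\ref{Q}) is then $\theta^4\ket b\bra b+O(\theta^6)$, and $(1-\gamma_{cb}\tau)\pi_{cc}=\tau\theta^4+O(\theta^6)$. For $|\nu|\le\theta$, the shelving rate $k=\gamma_{cs}\pi_{cc}$ thus satisfies
\begin{align}
k&=\eta(|\nu|^2+\nu_0^2)+O(|\nu|\theta^3+\theta^6),\nonumber\\
\partial k&=\eta\nu^*+O(\theta^3),\label{k}
\end{align}
where $\partial=\partial/\partial\nu$ at fixed $\nu^*$. For $|\nu|\ge\nu_0$ both remainders have relative size $O(\theta)$.

We now restore level $s$, whose coherences with the other levels decouple. The $a,b,c$ block $\varrho$ of the density matrix and its trace $f$ obey exactly
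\begin{equation}\label{block}
\dot\varrho=\cL_0\varrho+\dot f\ket a\bra a,\qquad
\dot f=\kappa(1-f)-\gamma_{cs}\varrho_{cc}.
\end{equation}
In the steady state $\varrho=f\pi$ and $f=\kappa/\lambda$, with $\lambda=\kappa+k=k/(1-f)$. Write the coefficient of $\epsilon e^{-i\omega t}$ in $\varrho$ as $f_1\pi+f\partial\pi+\xi$, where $\xi$ is traceless. Since $\partial(\cL_0\pi)=0$, Eqs.~(\ref{block}) become
\begin{align}
(\cL_0+i\omega)\xi&=-i\omega\big[f_1(\pi-\ket a\bra a)+f\partial\pi\big],\\
(\lambda-i\omega)f_1&=-f\partial k-\gamma_{cs}\xi_{cc}.
\end{align}
The first equation gives $\xi=O(|\omega|\theta|f_1|+|\omega|)$. Insert this in the second, and use Eq.~(\ref{k}) and $\omega=O(|\nu|^2)$. The result is
\begin{equation}
f_1=-\frac{f\eta\nu^*}{\lambda-i\omega}\,[1+O(\theta)] .
\end{equation}
Finally,
\begin{equation}
r=1+f_1\pi_{ba}+f\partial\pi_{ba}+\xi_{ba}=f_1\pi_{ba}+O(1).
\end{equation}
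The term $f_1\pi_{ba}$ is of order $\theta/|\nu|$, and $\theta=O(|\nu|/\theta)$. Equations (\ref{first}) and (\ref{k}) now give Eq.~(\ref{gain}).

The peak gain is largest at $|\nu|=\nu_0$, where in ordinary units
\begin{equation}\label{peak}
|r(0)|\simeq f(1-f)\,\frac{\Omega_L}{\Omega_P}
\sqrt{\frac{\Gamma(\Gamma+\gamma)}{\gamma(\Gamma+\Gamma_L)}} .
\end{equation}
It \textit{grows without limit} as $\Omega_P/\Omega_L\to0$. The square root is at least $1/\sqrt2$ whenever $\Gamma_L\le\Gamma$, however weak the forbidden line is. There is no population inversion, since $p_b\simeq f\theta^2$ and $p_a\simeq f$. For $f>1/2$ the lower level holds more population than all other levels together. The response is also phase sensitive. By Eq.~(\ref{bias}), the phase of $\nu$ is set by the bias relative to the two lasers. In a dilute medium $\nu>0$ gives a Lorentzian gain line of sub-natural half-width $\lambda$, $\nu<0$ gives an absorption line, and imaginary $\nu$ gives a dispersive profile.

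This atom also shows that Eq.~(\ref{bound}) is sharp at high gain. Level $s$ dominates the sum in Eq.~(\ref{N}), so $N\simeq f^2\theta^2(1-f)/\kappa=f(1-f)^2\theta^2/k$. Hence
\begin{equation}\label{ratio}
\frac{|r(0)|^2}{N}\simeq f\eta\,\frac{|\nu|^2}{|\nu|^2+\nu_0^2}.
\end{equation}
Take $\nu=\theta^{3/2}$. As $\theta\to0$, the last factor tends to one and $N$ passes continuously through all large values. The product $f\eta$ can be fixed arbitrarily close to one by taking $f$ near one, $\Gamma_L=\Gamma$ and $\gamma_{ca}+\gamma_{cb}\ll\gamma_{cs}$. Thus \textit{the supremum of the gain over all atoms with a given $N$ is}
\begin{equation}\label{sup}
\sup|r|=\sqrt N\,[1+o(1)],\qquad N\to\infty ,
\end{equation}
\textit{and four levels suffice to approach it.}

The noise of such an optimal amplifier is fixed as well. Equations (\ref{lower}) and (\ref{upper}) give $S^2+Z^2\le W\le2\sqrt NZ+O(\sqrt N)$, with $S\ge|r-1|$. If $|r|^2/N\to1$, these force $Z/\sqrt N\to1$ and $W/N\to2$. Therefore $n\simeq2|r|^2$, which is twice the quantum limit $|r|^2-1$ for phase-preserving amplification \cite{Caves}.

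The high gain has a price. At the point (\ref{peak}) the bandwidth falls as $|r|^{-4}$, and we do not claim that this is optimal. The response is linear only for $|\epsilon|\ll|\nu|$. The forbidden line must also be nearly free of dephasing. A jump $\sqrt{2\gamma_\phi}\ket b\bra b$ with $\gamma_\phi\propto\theta^2$ adds $\gamma_\phi\ket b\bra b$ to $M$ and $2\gamma_\phi\pi_{bb}\ket b\bra b$ to the right side of Eq.~(\ref{Q}). Equation (\ref{gain}) then holds with $\nu_0^2$ multiplied by $1+2\gamma_\phi/(\Gamma\theta^2)$. We also stress that Eq.~(\ref{bound}) concerns a signal coupled to one nondegenerate transition. It does not cover a signal that addresses several transitions at once, as in Refs.~\cite{Aziz,Lin}.

The same method applies to pulsed operation, and it identifies a setting in which $\sqrt2$ is a true upper bound. Let $H$ and the $J_\ell$ with $\ell\ne0$ depend arbitrarily on time in $[0,T]$. Suppose that $\rho_{ab}(t)=0$ in the absence of a signal. For a normalized output mode $u(t)$, define $X(t)$ by $-\dot X=\cL^\dagger X+u^*\sigma$ and $X(T)=0$. Define $E$, $A$ and $x$ at each time as before. The part of $\int u^*\beta_{\rm out}\,dt$ that is linear in $\epsilon(t)$ is
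\begin{equation}
\int(u^*+E-A)\,\epsilon\,dt .
\end{equation}
Equations (\ref{diss}) and (\ref{x}) give $d\av{XX^\dagger}/dt\ge x^2-2\re(uA)$. Since $X(T)=0$, integration yields
\begin{equation}\label{pulse}
\int x^2dt\le2\re\int uA\,dt .
\end{equation}
For $\epsilon\propto u$, the numbers $\int uE\,dt$ and $\int uA\,dt$ satisfy Eq.~(\ref{key}) with $\mu=0$, by the Cauchy--Schwarz inequality. The gain in the same mode is therefore at most $5/4$ for every pulse sequence. For any other input mode we use
\begin{align}
|u^*+E-A|^2&\le(|u|+x)^2-4\re(uA)\nonumber\\
&\le2|u|^2+2x^2-4\re(uA).
\end{align}
By Eq.~(\ref{pulse}) its integral is at most $2$. The gain between any two temporal modes is thus at most $\sqrt2$ when $\rho_{ab}$ vanishes.

In summary, steady-state coherence on the amplifying transition separates two regimes. Without it, the gain of one atom is at most $5/4$, and no coherent control improves on incoherent pumping. With it, the largest gain is asymptotically $\sqrt N$. A biased $\Lambda$ system with one metastable level approaches this limit on its forbidden transition, without inversion and with twice the minimum quantum noise.

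\end{document}
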